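\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}

\title{Smallest cyclically covering subspaces of $\F_q^n$:\\
a short proof of a theorem of Cameron, Ellis and Raynaud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_q(n)$ be the largest codimension of a subspace of $\F_q^n$ that contains a cyclic shift of every vector. Cameron, Ellis and Raynaud proved that $h_q(q^d-1)=d-1$ for every prime power $q$ and every positive integer $d$. We give a proof in a few lines, using one linear map and the fact that the multiplicative group of a finite field is cyclic. It needs no factorisation of $X^n-1$, no minimal polynomials and no Chinese Remainder Theorem. The same map gives short proofs of their other two main theorems.
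\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $\mathbb{N}=\{1,2,\ldots\}$. We index the standard basis $e_0,\ldots,e_{n-1}$ of $\F_q^n$ by the integers modulo $n$, and write $\sigma$ for the \emph{cyclic shift}, the linear map with $\sigma(e_i)=e_{i+1}$. A subspace $U\leq\F_q^n$ is \emph{cyclically covering} if every vector lies in $\sigma^r(U)$ for some $r$. The largest codimension of such a subspace is denoted by $h_q(n)$.

This function was introduced by Cameron, Ellis and Raynaud \cite{cer}, following a question asked by Cameron in 1991. The motivation was Isbell's conjecture, which says that if $b$ is odd and $a$ is large in terms of $b$, then every transitive permutation group of degree $2^ab$ has a fixed-point-free element of $2$-power order. The threshold for $a$ must exceed $h_2(b)$, by \cite[Proposition 1]{cer}. The function depends strongly on the arithmetic of $n$. For instance, Aaronson, Groenland and Johnston \cite{agj} showed that $h_2(p)=2$ whenever $p>3$ is a prime with $2$ as a primitive root.

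A counting argument gives $h_q(n)\leq\lfloor\log_q n\rfloor$, and the main theorem of \cite{cer} says that equality holds when $n=q^d-1$. The original proof decomposes $\F_q[X]/\langle X^n-1\rangle$ into invariant summands. It uses Galois conjugates to find a summand of dimension $d$, shows that the shift is transitive on the non-zero vectors of that summand, and adds a line in it to all the other summands. The simplest proof we have seen written out is that of Li, Yuan, Li and Zeng \cite[Theorem 3.5]{lylz}, who treat some further lengths at the same time. They start from a generator of $\F_{q^d}^\times$, which makes the covering of the field immediate. They then realise the field as a summand of $\F_q^n$, using a minimal polynomial, the square-freeness of $X^n-1$ and the Chinese Remainder Theorem.

The point of this note is that no decomposition is needed. If $\omega$ generates $\F_{q^d}^\times$, one can check directly that
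\[
U=\Big\{x\in\F_q^n:\ \sum_{i=0}^{n-1}x_i\omega^i\in\F_q\Big\}
\]
is cyclically covering and has codimension $d-1$.

The ingredients have earlier sources. This $U$ is the subspace constructed in \cite{cer}, described differently. The map $x\mapsto\sum_i x_i\omega^i$ is classical: for $q=2$ it is the syndrome map of the cyclic Hamming code \cite[Chapter 7]{ms}. Drudge \cite{drudge}, also motivated by Isbell's problem, studied flats whose images under a subgroup of a Singer group cover a projective space; this is the covering problem inside the field. Closest to our argument is a step in the proof by Li and Yuan \cite[Theorem 2.1]{ly} of a general correspondence between cyclic coverings and additive codes. There, a covering of a syndrome space is pulled back along a map $e_i\mapsto T^iv$, where $v$ is a cyclic vector for an operator $T$. Our map is the case in which $T$ is multiplication by $\omega$ and $v=1$, so the device of pulling back is not new. Our contribution is to observe that, applied directly to the field, it proves the main theorems of \cite{cer} with neither the decomposition nor any codes.

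In Section 2 we prove the counting bound. In Section 3 we prove the main theorem, and then its two companions. In Section 4 we explain why the decomposition can be avoided.

\section{A simple upper bound}

The following is \cite[Lemma 4]{cer}; we include the usual proof.

\begin{lemma}\label{lem:upper}
For every $n\in\mathbb{N}$, we have $h_q(n)\leq\lfloor\log_q n\rfloor$.
\end{lemma}

\begin{proof}
If the $n$ shifts of a subspace of codimension $h$ cover $\F_q^n$, then $nq^{n-h}\geq q^n$, so $q^h\leq n$.
\end{proof}

\section{The main results}

We begin with the main theorem, \cite[Theorem 5]{cer}.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $d\in\mathbb{N}$,
\[
h_q(q^d-1)=d-1=\lfloor\log_q(q^d-1)\rfloor.
\]
\end{theorem}

Apart from linear algebra, we use only the following textbook fact (see \cite[Chapter 2, Section 1]{ln}). Both of the earlier proofs described above also rely on it; in \cite{cer} it appears as the existence of a primitive $(q^d-1)$th root of unity in $\overline{\F}_q$.

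\begin{proposition}\label{prop:field}
For every $m\in\mathbb{N}$, the field $\F_q$ has an extension of degree $m$. The multiplicative group of a finite field is cyclic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=q^d-1$. Since $q^{d-1}\leq n<q^d$, Lemma \ref{lem:upper} gives $h_q(n)\leq\lfloor\log_q n\rfloor=d-1$.

Let $\omega$ generate $\F_{q^d}^\times$, and define an $\F_q$-linear map $\phi:\F_q^n\to\F_{q^d}$ by $\phi(e_i)=\omega^i$. Since $\omega^n=1$, we have
\begin{equation}\label{eq:shift}
\phi(\sigma x)=\omega\,\phi(x)\qquad\text{for all }x\in\F_q^n.
\end{equation}
Every non-zero element of $\F_{q^d}$ is a power of $\omega$, so $\phi$ is onto. Hence $U=\phi^{-1}(\F_q)$ has codimension $d-1$.

Now let $x\in\F_q^n$. If $\phi(x)=0$, then $x\in U$. Otherwise $\phi(x)=\omega^r$ for some $r$, so $\phi(\sigma^{-r}x)=1$ by \eqref{eq:shift}, and $x\in\sigma^r(U)$. Thus $U$ is cyclically covering, and $h_q(n)\geq d-1$.
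\end{proof}

For example, take $q=2$, $d=3$ and $\omega^3=\omega+1$. Setting the coefficients of $\omega$ and $\omega^2$ in $\phi(x)$ to zero gives
\[
U=\{x\in\F_2^7:\ x_1+x_3+x_4+x_5=x_2+x_4+x_5+x_6=0\}.
\]

The other two main theorems of \cite{cer} concern divisors of $q^m-1$. For these we let $\omega$ have smaller order. The only additional work is to check that $\phi$ is still onto.

\begin{lemma}\label{lem:cosets}
Let $K$ be an extension of $\F_q$ of degree $m$, and let $H\leq K^\times$ have order $n$ and index $s\leq n$. If an $\F_q$-subspace $W\leq K$ meets every coset of $H$ in $K^\times$, then $h_q(n)\geq m-\dim W$.
\end{lemma}

\begin{proof}
Let $\omega$ generate $H$, and define $\phi:\F_q^n\to K$ by $\phi(e_i)=\omega^i$, so that \eqref{eq:shift} holds. The image $A$ of $\phi$ is the span of $H$. It is therefore a subring of the finite field $K$, and hence a subfield, so $|K|$ is a power of $|A|$. But
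\[
|A|^2\geq(n+1)^2>ns+1=|K|,
\]
so $A=K$. Thus $U=\phi^{-1}(W)$ has codimension $m-\dim W$. For any $x\in\F_q^n$, the hypothesis on $W$ gives an $r$ with $\omega^{-r}\phi(x)\in W$ (any $r$ will do if $\phi(x)=0$). Then $x\in\sigma^r(U)$, by \eqref{eq:shift}.
\end{proof}

Our first choice of $W$, as in \cite{cer}, is the span of a set of coset representatives.

\begin{theorem}\label{thm:general}
If $m,n,s\in\mathbb{N}$ and $ns=q^m-1$, then $h_q(n)\geq m-s$. In particular, if $k,d\in\mathbb{N}$ and $c$ is a positive divisor of $M=(q-1)\sum_{r=0}^{d}q^{kr}$, then
\[
h_q(M/c)\geq kd+k-c\,\frac{q^k-1}{q-1}.
\]
\end{theorem}

\begin{proof}
There is nothing to prove unless $s<m$. In that case $s^2<2^{s+1}\leq q^m=ns+1$, so $s\leq n$. Let $H$ be the subgroup of $\F_{q^m}^\times$ of order $n$, and let $W$ be spanned by one element from each of its $s$ cosets. Lemma \ref{lem:cosets} gives $h_q(n)\geq m-s$. For the second statement, take $m=k(d+1)$, $n=M/c$ and $s=c(q^k-1)/(q-1)$.
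\end{proof}

The second statement is \cite[Theorem 7]{cer}, without the upper bound on $c$ assumed there. When $s$ is large this choice of $W$ is wasteful; see \cite{drudge} for coverings whose dimension is logarithmic in the index.

Our second choice of $W$ is a subfield. This gives \cite[Theorem 8]{cer}.

\begin{theorem}\label{thm:geometric}
Let $k,d\in\mathbb{N}$ satisfy $\gcd(d+1,q^k-1)=1$, and put $n=\sum_{r=0}^{d}q^{kr}$. Then $h_q(n)=kd$.
\end{theorem}

\begin{proof}
Since $n<2q^{kd}\leq q^{kd+1}$, Lemma \ref{lem:upper} gives $h_q(n)\leq kd$.

Let $W$ be an extension of $\F_q$ of degree $k$, and let $K$ be an extension of $W$ of degree $d+1$. Put $s=|W^\times|=q^k-1$, so that $|K^\times|=ns$ and $s<n$. Let $H$ be the subgroup of $K^\times$ of order $n$. As $n\equiv d+1\pmod s$, the orders of $H$ and $W^\times$ are coprime, so $K^\times=H\times W^\times$. Hence $W$ meets every coset of $H$, and Lemma \ref{lem:cosets} gives $h_q(n)\geq k(d+1)-k=kd$.
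\end{proof}

\section{Conclusion}

The proofs in \cite{cer} and \cite{lylz} treat the field as a subrepresentation of $\F_q^n$. To extend a covering from there to the whole space, they need an invariant complement, and the polynomial algebra serves to produce the subrepresentation and its complement. We have treated the field as a quotient of $\F_q^n$. The quotient map can be written down at once, because the shift permutes a basis cyclically. Moreover, the preimage of a covering subspace under an equivariant linear surjection is always a covering subspace of the same codimension, so no complement is required. What remains of the proof of Theorem \ref{thm:main} is that a non-zero element of a field can be divided by itself.

\end{document}
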